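\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{{\bf R}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\vol}{\mathop{\rm vol}\nolimits}
\newcommand{\sect}[1]{\par\vspace{1.2cm}\noindent{\bf #1}\par\nopagebreak\vspace{.8cm}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\large\bf Entanglement entropy as an exact ``quantal'' criterion of chaos in nonlinear dynamical systems}

\vspace{1.5cm}
\begin{quote}
\hspace*{1.5em}Kowalski's hypothesis that the growth of a ``quantal'' entropy signals chaos is disproved. It is then shown that the entanglement entropy of the Hilbert space state, taken in generic curvilinear coordinates, gives a necessary and sufficient criterion for smooth systems with bounded orbits, dissipative or not. For volume-preserving systems the growth rate of this entropy is found exactly.
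\end{quote}

\sect{1. Introduction}

Exponential instability of bounded motion is the usual mark of chaos in a system $dx/dt=F(x)$. Every such system can also be written as a linear evolution equation in Hilbert space, and it is natural to ask how the instability shows up in that description. Kowalski [1] conjectured that it is revealed by the increase of the von Neumann entropy of a ``density matrix'' built from coherent states.

Related proposals were made elsewhere. Peres and Terno [2] studied the entropy of the expansion coefficients of the Liouville density in a fixed basis. The work closest to ours is that of Prosen [3], who introduced the entanglement entropy of the Liouville density under the name of separability entropy. On numerical and heuristic grounds he related its growth to the spreading of Fourier modes and to exponential instability. He also found chaotic maps for which it does not grow linearly. For quadratic Hamiltonians, that is for linear dynamics, the growth of entanglement was expressed through Lyapunov exponents in [4]. We know of no proof that an entropy of this kind characterizes chaos in general nonlinear systems.

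The purpose of this paper is to settle the hypothesis of [1] and to replace it by a theorem. In section 2 we show that the hypothesis is false. In section 3 we prove that, in almost every coordinate system from an explicit family, the entanglement entropy is proportional to the mean logarithm of the wave number. Section 4 contains the criterion: this entropy grows linearly if and only if the system is chaotic. No hyperbolicity, mixing or invariant measure is assumed. In section 5 we compute the growth rate for all smooth volume-preserving systems.

\sect{2. Hilbert space approach}

We first recall the construction of [1]. Let $F:{\bf C}^k\to{\bf C}^k$ be analytic, and let $z(w,t)$ solve $dz/dt=F(z)$, $z(0)=w$. The boson operator $M=a^\dagger\cdot F(a)$ acts on normalized coherent states by
\[
e^{tM}|w\rangle=\exp[\tfrac12(|z(w,t)|^2-|w|^2)]\,|z(w,t)\rangle .
\]
One puts
\begin{equation}\label{old}
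\rho_*(t)=\int\frac{d^{2k}w}{\pi^k}\,e^{-|w-z_0|^2}e^{tM}|w\rangle\langle w|e^{tM^\dagger},
\qquad S_*=-\Tr\rho_*\ln\rho_* .
\end{equation}
The hypothesis says that the system is chaotic if, for all large $t$, the orbit $z(z_0,t)$ is bounded and $dS_*/dt>0$.

\begin{theorem}
(i) The damped free particle $\dot z_1=z_2$, $\dot z_2=-2z_2$, all of whose orbits converge, satisfies both conditions with $z_0=0$.

(ii) Suppose that $z(w,t)$ exists for all $w\in{\bf C}^k$ and $t\ge0$, so that the integrand in (\ref{old}) is defined everywhere. If $\Tr\rho_*(t)<\infty$ for all large $t$, then $F$ is affine.
\end{theorem}

\noindent{\it Proof.} (i) Write $z(w,t)=Jw$, and let $s_1\ge s_2$ be the eigenvalues of $J^\dagger J$. Using the singular value decomposition of $J$ and the identity $\pi^{-1}\int e^{-2|w|^2}|w|^{2n}d^2w=n!/2^{n+1}$, we find that $\rho_*$ has the eigenvalues $\frac14(s_1/2)^{n_1}(s_2/2)^{n_2}$, where $n_1,n_2\ge0$. Hence
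\[
S_*=\frac{\eta(s_1)+\eta(s_2)}{(2-s_1)(2-s_2)},\qquad
\eta(s)=\frac{2\ln2-s\ln s}{2-s}.
\]
On $(0,2)$ we have $\eta'(s)=[2\ln(2/s)-2+s]/(2-s)^2>0$ and $\eta>\ln2$.

With $u=e^{-2t}$ the matrix $J$ has rows $(1,(1-u)/2)$ and $(0,u)$. Thus $s_1s_2=u^2$ and $s_1+s_2=1+(1-u)^2/4+u^2\le2$. Both eigenvalues are analytic at $u=0$, with $s_1=\frac54-\frac12u+O(u^2)$ and $s_2=\frac45u^2+O(u^3)$. Since $\partial S_*/\partial s_2=O(|\ln u|)$, we obtain
\[
\frac{dS_*}{dt}=e^{-2t}\Big[\frac{\partial S_*}{\partial s_1}(\tfrac54,0)+o(1)\Big]>0\qquad(t\to\infty).
\]

(ii) We have $\Tr\rho_*=\pi^{-k}\int\exp(|z(w,t)|^2-|w|^2-|w-z_0|^2)\,d^{2k}w$. The function $\exp|z(w,t)|^2$ is subharmonic in $w$, so averaging over a unit ball gives
\[
\exp|z(w,t)|^2\le C\exp[2(|w|+|z_0|+1)^2]\Tr\rho_*(t).
\]
By Liouville's theorem the injective map $z(\cdot,t)$ is affine for all large $t$. The semigroup law extends this to all $t\ge0$, and so $F$ is affine. $\Box$

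\medskip
Part (ii) parallels the fact that only affine maps induce bounded composition operators in the Fock space [5]. It shows that a different density matrix is needed.

From now on we consider a real system
\begin{equation}\label{sys}
\frac{dx}{dt}=F(x),\qquad x\in\R^k,\quad k\ge2,
\end{equation}
with $F$ of class $C^\infty$ and flow $f^t$. A complex system is treated as a real one of twice the dimension. Boundedness of the motion means that we work on a compact set $K$ with $f^t(K)\subset K$ for $t\ge0$. We cut $F$ off outside a neighbourhood of $K$ and put $\beta=1+\sup\|DF\|$. Gronwall's inequality then gives
\begin{equation}\label{gron}
\|D^jf^t\|\le C_je^{j\beta|t|},\qquad j\ge1,\quad C_1=1 .
\end{equation}

We realize the Fock space as $L^2(\R^k)$, with position $q$ and momentum $p$. The pair $q,-ip$ obeys the same commutation relations as $a,a^\dagger$. Substituting it in $M$ and keeping the skew-Hermitian part, we get the generator $-\frac i2[p\cdot F(q)+F(q)\cdot p]$ of the unitary Koopman evolution [6]. The Heisenberg position operator is $q(t)=f^t(q)$.

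We use two kinds of states. For an arbitrary system we apply the unitary operator $e^{i\xi\cdot q(t)}$, $\xi\in\R^k$, to a fixed vector $\chi$:
\begin{equation}\label{sta}
\psi_t(x)=\chi(x)\,e^{i\xi\cdot f^t(x)} .
\end{equation}
We call the system volume-preserving if $f^t(K)=K$ and ${\rm div}\,F=0$ on $K$. In that case we also consider
\begin{equation}\label{stb}
\psi_t=\phi\circ f^t .
\end{equation}
Here $\chi$ and $\phi$ are normalized $C^1$ functions supported in $K$. In both cases $\psi_t$ is a unit vector supported in $K$, and
\begin{equation}\label{reg}
|\psi_t|+|\partial_t\psi_t|\le C,\qquad |\nabla\psi_t|\le Ce^{\beta t}\qquad(t\ge0).
\end{equation}
Constants $C,c>0$ never depend on time and may change from line to line.

\sect{3. The ``quantal'' entropy}

We now split the $k$ modes into two groups, of sizes $m$ and $k-m$, where $1\le m\le k/2$. A classical system has no preferred coordinates, so we allow changes of variables
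\[
x=h(u,v)=h_0+h_1u+h_2v+h_3(u,v),\qquad u\in\R^m,\quad v\in\R^{k-m},
\]
with $h_0$ constant, $h_1,h_2$ linear and $h_3$ bilinear. These maps form a finite-dimensional vector space. Fix an open cube $B\supset K$. Let $\Omega$ be the set of those $h$ which embed $\overline B$ diffeomorphically and satisfy $K\subset h(B)$. This set is open and contains the identity. ``Almost every $h$'' refers to Lebesgue measure on $\Omega$.

In the new coordinates a vector $\psi$ becomes
\[
T_h\psi=|\det Dh|^{1/2}\,\psi\circ h\in L^2(B).
\]
Clearly $\|T_h\|\le1$, and $\langle T_h\psi',T_h\psi\rangle=\langle\psi',\psi\rangle$ whenever $\psi$ is supported in $K$. The density matrix and the entropy are
\begin{equation}\label{ent}
\rho(t)=\Tr_v|T_h\psi_t\rangle\langle T_h\psi_t|,\qquad S(t)=-\Tr\rho(t)\ln\rho(t).
\end{equation}
For the states (\ref{stb}) and $h={\rm id}$ this is the separability entropy of [3]. We compare it with the mean logarithm of the wave number,
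\[
L(t)=\int\ln^+|p|\;|\hat\psi_t(p)|^2\,dp ,
\]
where $\hat\psi$ is the unitary Fourier transform. Functionals like $L$, and upper bounds on their growth, are familiar in the theory of mixing [7].

\begin{theorem}
As $t\to\infty$, we have $S(t)\le mL(t)+O(\ln t)$ for every $h\in\Omega$. For almost every $h$,
\begin{equation}\label{SL}
S(t)=mL(t)+O(\ln t).
\end{equation}
\end{theorem}

\noindent{\it Proof.} Let $\mu_1\ge\mu_2\ge\dots$ be the eigenvalues of $\rho(t)$, and put
\[
P(R)=\sum_{j\le R}\mu_j,\qquad W(N)=\int_{|p|\le N}|\hat\psi_t|^2dp .
\]
By the variational principle, $P(R)^{1/2}$ is the maximum of $\|\Pi T_h\psi_t\|$ over orthogonal projections $\Pi$ of rank at most $R$ acting on the variable $u$. We shall show that $P(N^m)$ is close to $W(N)$.

{\it Small wave numbers.} Let $\Pi$ average over the cells of a partition of the $u$-cube into $\lfloor N\rfloor^m$ equal cubes. Poincar\'e's inequality gives $\|(1-\Pi)\Psi\|\le C\|\nabla\Psi\|/N$. With (\ref{reg}) this yields
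\begin{equation}\label{tail}
1-P(N^m)\le Ce^{2\beta t}N^{-2},\qquad 1-W(N)\le Ce^{2\beta t}N^{-2}.
\end{equation}
Now let $N\ge t\ge1$ and $W(N/t)>0$. Let $\psi'$ be the normalized projection of $\psi_t$ on the wave numbers $|p|\le N/t$. Then $\|(1-\Pi)T_h\psi'\|\le C/t$, so
\begin{equation}\label{low}
P(N^m)^{1/2}\ge|\langle\Pi T_h\psi',T_h\psi_t\rangle|\ge W(N/t)^{1/2}-C/t .
\end{equation}
The resulting bound is trivial when $W(N/t)=0$.

{\it Large wave numbers.} Choose a smooth $\zeta:\R^k\to[0,1]$ which vanishes for $|p|\le1$ and equals 1 for $|p|\ge2$. Let $H_N$ be the Fourier multiplier $\zeta(p/N)$. The multipliers $1-\zeta(p)$ and $\zeta(p)|p|^{-2k}$ have integrable kernels. Therefore
\begin{equation}\label{lap}
H_N\psi_t=N^{-2k}\Delta^kg,\qquad \|H_N\psi_t\|_\infty+\|g\|_\infty\le C,
\end{equation}
for some function $g$, uniformly in $N$ and $t$. For $\Psi=T_hH_N\psi_t$ consider
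\begin{align*}
Z_{N,t}(h)&=\Tr\big(\Tr_v|\Psi\rangle\langle\Psi|\big)^2\\
&=\int\Psi(u,v)\,\overline{\Psi(u',v)}\,\overline{\Psi(u,v')}\,\Psi(u',v')\,du\,du'\,dv\,dv' .
\end{align*}
We claim that for every nonnegative $\omega\in C_c^\infty(\Omega)$ and $N\ge2$,
\begin{equation}\label{pur}
\int Z_{N,t}(h)\,\omega(h)\,dh\le CN^{-m}\ln N .
\end{equation}

Fix $u\ne u'$ and $v\ne v'$, put $d=|u'-u|\,|v'-v|$, and define
\[
b(u'',v'')=d^{-1}\,[(u''-u)\cdot(u'-u)]\,[(v''-v)\cdot(v'-v)] .
\]
This polynomial has bounded coefficients. It vanishes at the first three arguments of $\Psi$ and equals $d$ at the fourth. For $w\in\R^k$, the variation $h\mapsto h+wb$ stays in our vector space. It leaves $h(u,v)$, $h(u',v)$ and $h(u,v')$ fixed, and shifts $h(u',v')$ by $wd$.

Let $\Delta_b$ be the Laplacian in $w$, regarded as a constant coefficient operator on functions of $h$. By (\ref{lap}),
\[
(H_N\psi_t)(h(u',v'))=(Nd)^{-2k}\Delta_b^k\,[g(h(u',v'))].
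\]
We integrate by parts in $h$. The other three values of $H_N\psi_t$ are constant along the variation. The derivatives therefore fall only on $\omega$ and the four Jacobian factors, which have bounded derivatives on the support of $\omega$. So the $h$-average of the integrand is at most $C\min\{1,(Nd)^{-2k}\}$ in modulus.

Integration over $u'$ gives $C\min\{1,(N|v'-v|)^{-m}\}$. As $v'$ ranges over a bounded set of dimension $k-m\ge m$, this proves (\ref{pur}).

{\it Almost every $h$.} Put $t_n=\sqrt n$, and let $N$ run over the powers of 2 between 2 and $e^{2\beta t_n}$. By (\ref{pur}) and Markov's inequality, the set of $h$ on which $Z_{N,t_n}>t_n^8N^{-m}$ for some such $N$ has $\omega$-measure at most $Ct_n^{-6}=Cn^{-3}$. We apply the Borel--Cantelli lemma to countably many $\omega$. For almost every $h$, all large $n$ and all these $N$, it gives $Z_{N,t_n}(h)\le t_n^8N^{-m}$.

Fix such an $h$, a large $t$, and $1\le N\le e^{\beta t}$. Let $t_n$ be the first grid time not less than $t$, so that $\|\psi_t-\psi_{t_n}\|\le C/t$. Choose a power of two $N'\in[t^{12}N,2t^{12}N)$. If $\Pi$ has rank at most $N^m$, the Schwarz inequality for traces gives
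\[
\|\Pi T_hH_{N'}\psi_{t_n}\|\le(N^mZ_{N',t_n})^{1/4}\le C/t .
\]
Since $\|\psi_t-H_{N'}\psi_t\|^2\le W(2N')$, it follows that
\begin{equation}\label{high}
P(N^m)^{1/2}\le W(4t^{12}N)^{1/2}+C/t .
\end{equation}

{\it Conclusion.} We have
\[
I:=\sum_j\mu_j\ln j=m\int_1^\infty[1-P(N^m)]\frac{dN}N,\qquad
L=\int_1^\infty[1-W(N)]\frac{dN}N .
\]
By (\ref{tail}) the range $N>e^{\beta t}$ contributes $O(1)$. In particular $I=O(t)$. Multiplying the argument of $W$ by a power of $t$ changes the second integral by $O(\ln t)$. Thus (\ref{low}) gives $I\le mL+O(\ln t)$, and (\ref{high}) gives the opposite bound.

Finally, $\mu_j\le1/j$ implies $S\ge I$. Gibbs' inequality with the weights $j^{-1-1/t}$, whose sum is at most $1+t$, gives $S\le(1+1/t)I+\ln(1+t)$. $\Box$

\medskip
We shall need another expression for $L$. Let $\theta$ be a smooth radial probability density supported in the unit ball, with $\hat\theta\ge0$. Let $A_r$ be the convolution with $r^{-k}\theta(\cdot/r)$, so that $0\le A_r\le1$. Put
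\begin{equation}\label{Q}
Q_r(\psi)=\langle\psi,(1-A_r)\psi\rangle=\frac12\iint|\psi(x+ry)-\psi(x)|^2\theta(y)\,dx\,dy .
\end{equation}
Then $Q_r^{1/2}$ is a seminorm, and $\|(1-A_r)\psi\|^2\le Q_r(\psi)\le\|\psi\|^2$. The symbol of $\int_0^1(1-A_r)\,dr/r$ is $\ln^+|p|+O(1)$, and $Q_r(\psi_t)\le Cr^2e^{2\beta t}$. Hence
\begin{equation}\label{LQ}
L(t)=\int_0^1Q_r(\psi_t)\frac{dr}r+O(1)=t\int_0^\beta Q_{e^{-st}}(\psi_t)\,ds+O(1).
\end{equation}

\sect{4. The criterion of chaos}

Consider an arbitrary system (\ref{sys}) and the states (\ref{sta}). The initial data are distributed according to $d\nu=|\chi|^2dx$. We introduce the mean finite-time Lyapunov exponent
\[
\bar\lambda(t)=\frac1t\int\ln\Gamma_t\,d\nu,\qquad
\Gamma_t(x)=\max_{0\le t'\le t}\|Df^{t'}(x)\| ,
\]
and call the system {\it chaotic} if $\limsup_{t\to\infty}\bar\lambda(t)>0$. If the largest Lyapunov exponent $\lambda_1(x)$ exists almost everywhere, then $\bar\lambda(t)\to\int\max(\lambda_1,0)\,d\nu$. In that case chaos means precisely that $\lambda_1>0$ with positive probability.

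\begin{theorem}
(i) For every $\xi$ and every $h\in\Omega$ we have $S(t)\le m\,t\,\bar\lambda(t)+o(t)$.

(ii) If the system is chaotic, then $\limsup S(t)/t>0$ for every $\xi$ outside a proper closed subgroup of $\R^k$ and almost every $h$.

Consequently, for almost every pair $(\xi,h)$,
\begin{equation}\label{crit}
\mbox{the system is chaotic}\quad\Longleftrightarrow\quad\limsup_{t\to\infty}\frac{S(t)}t>0 .
\end{equation}
\end{theorem}

\noindent{\it Proof of (i).} We show that, for fixed $0<a<s$,
\begin{equation}\label{upper}
Q_{e^{-st}}(\psi_t)\le\nu\{\Gamma_t>e^{at}\}+o(1).
\end{equation}
Taking $a=s-\delta$ in (\ref{LQ}), dominated convergence then gives $L(t)/t\le\bar\lambda(t)+\delta+o(1)$ for every $\delta>0$. Together with Theorem 2 this proves (i).

To obtain (\ref{upper}) we must pass from a bound on $Df^t$ at individual points to a bound on whole cubes. We use repeated subdivision and Taylor approximation, in the spirit of [8]. Fix $\kappa>0$ and an integer $n\ge2$ with $a+2\beta/n<s$. Put
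\[
\tau=t/n,\qquad\Gamma=e^{at},\qquad G=\{x\in K:\Gamma_t(x)\le\Gamma\}.
\]
Take nested cubic grids of levels $i=0,\dots,n$, with sides
\[
l_i=\Gamma^{-1}e^{-\beta\tau}\lceil e^{\beta\tau/n}\rceil^{-i}.
\]
A cube of level 0 is called good if it meets $K$. A cube of level $i+1$ is good if it lies in a good cube of level $i$ and $G$ fills at least a fraction $\kappa$ of it. Let $G'$ be the union of the good cubes of level $n$. Then $\vol(G\setminus G')\le Cn\kappa$, with $C$ depending only on $K$.

We claim that on each good cube of level $i$,
\begin{equation}\label{ind}
\|D^jf^{i\tau}\|\le C\Gamma l_i^{1-j},\qquad1\le j\le n+1,
\end{equation}
where $C$ now depends on $n$ and $\kappa$. This is obvious for $i=0$. Suppose that it holds at level $i$. The chain rule for $f^\tau\circ f^{i\tau}$, the bounds (\ref{gron}) and $e^{\beta\tau}\Gamma l_i\le1$ give
\[
\|D^{n+1}f^{(i+1)\tau}\|\le C\,l_i^{-n-1}\sum_{j=1}^{n+1}(e^{\beta\tau}\Gamma l_i)^j
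\le Ce^{\beta\tau}\Gamma l_i^{-n}\le C\Gamma l_{i+1}^{-n}.
\]
Rescale a good cube of level $i+1$ to the unit cube. The function $\Gamma^{-1}Df^{(i+1)\tau}$ then has bounded derivatives of order $n$, and it is bounded by 1 on a set of volume at least $\kappa$. By (A.1) of the appendix, it is bounded together with all its derivatives of order at most $n$. This is (\ref{ind}) at level $i+1$.

Thus $|\nabla\psi_t|\le Ce^{at}$ on $G'$, and $G'$ consists of cubes of side $l_n\ge2^{-n}e^{-(a+2\beta/n)t}$. For $r=e^{-st}$ we have $r/l_n\to0$ and $re^{at}\to0$. Therefore $Q_r(1_{G'}\psi_t)\to0$ by (\ref{Q}), and $Q_r(\psi_t)\le1-\nu(G')+o(1)$. As $\kappa$ is arbitrary, (\ref{upper}) follows.

\medskip
\noindent{\it Proof of (ii).} We convert infinitesimal expansion into finite separation by means of Yomdin's theorem. Burguet [9] used it in a similar way to bound the entropy of empirical measures.

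Let $x$ and $y$ be independent, with laws $\nu$ and $\theta(y)\,dy$. Then $e=y/|y|$ is uniform on the sphere. We have $0\le\ln\Gamma_t\le\beta t$, and any matrix $J$ satisfies $|Je|\ge c\|J\|$ with probability at least $\frac12$. Hence there are $a,c_0>0$ and infinitely many integers $n$ such that
\begin{equation}\label{exp}
\max_{j=0,\dots,n}|Df^j(x)e|\ge\exp(an)
\end{equation}
with probability at least $c_0$. We consider only these $n$.

Put $\gamma=a/5$ and take $\alpha$ from (A.2). Call two points {\it close} if their orbits are at distance less than $\alpha/2$ at all but at most $\kappa n$ of the times $0,\dots,n$. Partition $K$ into $n_\alpha$ sets of diameter less than $\alpha$.

Given $x'$, classify the points of $K$ close to $x'$ by their exceptional times and by the sets visited at those times. There are at most $\sum_{i\le\kappa n}\binom{n+1}{i}n_\alpha^i$ classes. We fix $\kappa>0$ so small that this number is at most $\exp(\gamma n)$ for large $n$. Two orbits in one class stay at distance less than $\alpha$ at all times $0,\dots,n$.

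Fix a line with direction $e$. An index $j$ realizing (\ref{exp}) is at least $an/\beta$, so (A.2) applies to it when $n$ is large. The points of $K$ on this line which satisfy (\ref{exp}) and are close to a given $x'$ therefore have total length at most
\begin{equation}\label{len}
n\exp[(2\gamma-a)n]=n\exp(-3an/5).
\end{equation}

Now let $x'=x+ry$, where $r=\exp(-sn)$ and $0<s<a/2$. Decompose the law of $(x,x')$ over the direction $e$ and over the lines parallel to $e$. On each line the pair has bounded total mass and density at most $C/r$. By (\ref{len}) and dominated convergence over the lines, the probability that (\ref{exp}) holds and $x,x'$ are close tends to zero. Hence, with ${\bf E}$ denoting expectation,
\begin{equation}\label{sep}
\liminf_n\frac1n\sum_{j=0}^n{\bf E}\,|f^j(x')-f^j(x)|^2\ge c_0\kappa\alpha^2/4 .
\end{equation}

Since $\chi$ is Lipschitz, (\ref{Q}) gives, uniformly in $t$,
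\begin{equation}\label{Qxi}
Q_r(\psi_t)=\tfrac12{\bf E}\,\big|\exp\big(i\xi\cdot[f^t(x+ry)-f^t(x)]\big)-1\big|^2+O(r).
\end{equation}
The differences in square brackets are uniformly bounded. Let $\xi_1,\dots,\xi_k$ be a sufficiently small multiple of the standard basis. The sum of (\ref{Qxi}) over these vectors is at least $c\,{\bf E}|f^t(x')-f^t(x)|^2-O(r)$.

Write $L_\xi$ to show the dependence on $\xi$. In the first integral of (\ref{LQ}) we keep only $r=\exp(-sn)$ with $0<s<a/2$. Fatou's lemma and (\ref{sep}) yield
\[
\liminf_n\frac1{n^2}\sum_{j=0}^n\sum_{i=1}^kL_{\xi_i}(j)>0 .
\]
So at least one $L_{\xi_i}(t)$ is not $o(t)$.

Finally, (\ref{LQ}), (\ref{Qxi}) and Minkowski's inequality show that the function $[\limsup L_\xi(t)/t]^{1/2}$ is even and subadditive in $\xi$, and is at most $C|\xi|$. Its zeros thus form a closed subgroup. We have just seen that this subgroup is proper, so it has measure zero. Theorem 2 completes the proof. $\Box$

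\sect{5. The growth rate}

Let the system now be volume-preserving, so that $U^tg=g\circ f^t$ is unitary on $L^2(K)\subset L^2(\R^k)$. Both kinds of states have the form $\psi_t=\chi\,U^t\phi$. For (\ref{sta}) we take $\phi=e^{i\xi\cdot x}$ on $K$, and for (\ref{stb}) we take $\chi=1$.

For $s>0$ write
\[
x\sim_sx'\quad\mbox{if}\quad\limsup_{t\to\infty}\frac1t\ln|f^{-t}(x)-f^{-t}(x')|<-s .
\]
The equivalence classes are the strong unstable sets of rate $s$. Let ${\cal H}_s\subset L^2(K)$ consist of the functions which, after removal of a null set, are constant on each class. These subspaces are closed and increase with $s$. By (\ref{gron}) they equal $L^2(K)$ for $s\ge\beta$. Let $E_s$ be the orthogonal projection on ${\cal H}_s$.

\begin{theorem}
For almost every $h$,
\begin{equation}\label{rate1}
\frac{S(t)}t=m\int_0^\infty\|\chi\,U^t(\phi-E_s\phi)\|^2\,ds+o(1).
\end{equation}
In particular, for the states (\ref{stb}) the growth rate exists and equals
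\begin{equation}\label{rate2}
\lim_{t\to\infty}\frac{S(t)}t=m\,\langle\phi|\Lambda|\phi\rangle,\qquad\Lambda=\int_0^\infty(1-E_s)\,ds .
\end{equation}
\end{theorem}

\noindent{\it Proof.} We establish two limits as $t\to\infty$:
\begin{align}
\|A_{e^{-st}}U^tg\|&\to0\qquad\mbox{if } g\in L^2(K),\ g\perp{\cal H}_s,\label{fast}\\
Q_{e^{-\sigma t}}(U^tg)&\to0\qquad\mbox{if } g\in{\cal H}_s,\ \sigma>s.\label{slow}
\end{align}

The first follows from Hopf's argument for weak limits, in the form used by Coud\`ene [10]. Let $g'\in L^2(K)$ be bounded, and put $g'_t=(A_{e^{-st}}U^tg')\circ f^{-t}$ on $K$. The function in brackets has Lipschitz constant at most $Ce^{st}$. Hence $g'_t(x)-g'_t(x')\to0$ whenever $x\sim_sx'$.

By the Banach--Saks theorem, any weak limit point of $g'_t$ is an almost everywhere limit of Ces\`aro means along a sequence of times tending to infinity. It therefore lies in ${\cal H}_s$. So $\langle U^tg,A_{e^{-st}}U^tg'\rangle=\langle g,g'_t\rangle\to0$ for $g\perp{\cal H}_s$. By density we may take $g'=g$, and $A_r^2\le A_r$ gives (\ref{fast}).

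For (\ref{slow}) we may assume by truncation that $g$ is bounded. Call $\sigma$ {\it admissible} if the limit in (\ref{slow}) holds. Every $\sigma>\beta$ is admissible, as one sees by approximating $g$ in $L^2(K)$ with a smooth function and using (\ref{Q}). If $\sigma$ is admissible, then $\tilde g_t=A_{e^{-\sigma t}}U^tg$ satisfies
\begin{equation}\label{lip}
\|U^tg-\tilde g_t\|\to0,\qquad|\nabla\tilde g_t|\le Ce^{\sigma t}.
\end{equation}
It follows that all larger numbers are admissible too.

We show that an admissible $\sigma>s$ can be lowered. Put
\[
\delta=\frac s{2\beta},\qquad\tau=\delta t,\qquad s'=\frac{s+\sigma}2,\qquad r=e^{-\sigma t-s'\tau}.
\]
Let $x$ be uniform in $K$, let $y$ be independent with density $\theta$, and put $x'=x+ry$. Let $\tilde x\sim_sx$ be the point supplied by (A.4). The vector $x'-\tilde x$ lies in the subspace on which the Lyapunov exponents at $x$ are at most $s$. Taylor's formula at $x$ and (\ref{gron}) give, for almost every $x$,
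\[
|f^\tau(x')-f^\tau(\tilde x)|\le C(x)\big[re^{(s+o(1))\tau}+r^2e^{2\beta\tau}\big]=o(e^{-\sigma t}).
\]
By (\ref{lip}), the values of $\tilde g_t\circ f^\tau$ at $x'$ and $\tilde x$ differ by $o(1)$.

Since $f^\tau$ preserves volume on $K$, we also have $U^{t+\tau}g-\tilde g_t\circ f^\tau\to0$ in $L^2(K)$. This difference tends to zero in probability at $x'$, because $x'$ has bounded density and lies in $K$ with probability tending to one. By (A.4) it also does so at $\tilde x$.

The flow preserves the relation $\sim_s$, and $g\in{\cal H}_s$. Using (A.4) again to avoid the exceptional null set, we get $U^{t+\tau}g(\tilde x)=U^{t+\tau}g(x)$ with probability tending to one. Altogether,
\[
U^{t+\tau}g(x')-U^{t+\tau}g(x)\to0\quad\mbox{in probability}.
\]
The points $x\notin K$ contribute $o(1)$ to (\ref{Q}), by continuity of translations of $1_K$. Hence $Q_r(U^{t+\tau}g)\to0$, which means that $\sigma'=(\sigma+\delta s')/(1+\delta)$ is admissible. Now
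\[
\sigma'-s=\frac{1+\delta/2}{1+\delta}\,(\sigma-s),
\]
and iteration proves (\ref{slow}).

The vector $E_s\phi$ is continuous in $s$ outside a countable set. Let $s$ be a point of continuity and $r=e^{-st}$. Then (\ref{fast}) and (\ref{slow}) give
\[
\|A_rU^t(\phi-E_s\phi)\|\to0,\qquad\|(1-A_r)U^tE_s\phi\|\to0 .
\]
These limits persist with $\chi U^t$ in place of $U^t$, since $\|[A_r,\chi]\|\le Cr$. Therefore
\[
Q_r(\psi_t)=\|\chi U^t(\phi-E_s\phi)\|^2+o(1).
\]
Inserting this in (\ref{LQ}) and using dominated convergence and Theorem 2, we obtain (\ref{rate1}). $\Box$

\sect{6. Discussion}

We have shown that the hypothesis of [1] fails as stated, but that chaos can still be recognized from the entropy of a single time-dependent density matrix. Two changes were needed. The nonunitary evolution was replaced by a unitary one followed by a partial trace, and monotonic growth was replaced by linear growth.

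Formula (\ref{rate2}) is simplest when the Lyapunov exponents are constant on $K$, $\lambda_1>0$, and the fastest unstable foliation is ergodic. Then ${\cal H}_s$ consists of the constants for $s<\lambda_1$. For $s\ge\lambda_1$ we have $\tilde x=x$, so the proof of (\ref{slow}) applies to every $g$. Comparison with (\ref{fast}) gives $E_s=1$ for $s>\lambda_1$. For $\phi$ of zero mean we thus get
\[
S(t)=m\lambda_1t+o(t).
\]
The rate involves the largest exponent and the size of the subsystem. In general it differs from the Kolmogorov--Sinai entropy, which is the sum of the positive exponents.

The exceptional coordinates cannot be dispensed with. Take two uncoupled chaotic systems with variables $u$ and $v$, a product vector $\chi$, and $h={\rm id}$. Then $S(t)=0$ at all times. Theorem 3 says that failures of this kind, like those observed in a fixed basis in [3], are confined in our setting to a null set of pairs $(\xi,h)$.

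Two questions remain open. Our method does not decide whether a prescribed coordinate system is exceptional. Also, for dissipative systems we have obtained the criterion and an upper bound on the rate, but not the exact rate.

\sect{Appendix. Auxiliary facts}

We collect here the results from approximation theory and smooth dynamics used above. The cut-off flow may be regarded as a $C^\infty$ flow on a large torus, so theorems for compact manifolds apply.

\medskip
\noindent{\bf (A.1)} A polynomial of given degree which is bounded by 1 on a subset of the unit cube of volume at least $\kappa$ has coefficients bounded in terms of $\kappa$, $k$ and the degree. This is the Remez inequality in several variables [11]. Apply it to the Taylor polynomial of degree $n-1$ of a function $g$ with $\|D^ng\|\le C$ on the cube and $|g|\le1$ on such a subset. It follows that $g$ and its derivatives of order at most $n$ are bounded in terms of $C$, $n$, $\kappa$ and $k$.

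\medskip
\noindent{\bf (A.2)} We use Yomdin's theorem [8] in the following form, which is contained in the Reparametrization Lemma of [9]. For every $\gamma>0$ there is $\alpha>0$ with the following property. For each line segment, with unit direction $e$, and all integers $j$ beyond a threshold depending on the segment,
\[
\int_Y|Df^j(x)e|\,|dx|\le\exp(\gamma j).
\]
Here $Y$ is any measurable subset of the segment in which every two points have orbits at distance less than $\alpha$ at the times $0,\dots,j$.

\medskip
\noindent{\bf (A.3)} Let the system be volume-preserving and let $s>0$. By Oseledets' theorem, at almost every $x\in K$ there is a splitting $\R^k=V^+(x)\oplus V^-(x)$ corresponding to the exponents greater than $s$ and at most $s$. In particular $\|Df^\tau|_{V^-(x)}\|\le e^{(s+o(1))\tau}$ as $\tau\to\infty$.

Pesin's theorems on local strong unstable manifolds and their absolute continuity [12, 13] provide a measurable partition of $K$, up to a null set, with three properties. Each atom lies in an embedded open $C^1$ disc ${\cal W}$ contained in one class of $\sim_s$. This disc is tangent to $V^+(x)$ at the points $x$ of the atom. The conditional measure of volume on the atom has a density $\pi_{\cal W}$ with respect to the Riemannian volume of ${\cal W}$. If $V^+(x)=0$, the disc is the point $x$.

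\medskip
\noindent{\bf (A.4)} We derive a consequence of (A.3). Near $x$ the disc ${\cal W}$ is a $C^1$ graph over $V^+(x)$. For small $r$ and $|y|\le1$ it therefore contains a unique point $\tilde x$ near $x$ such that
\[
x+ry-\tilde x\in V^-(x),\qquad|\tilde x-x|\le C(x)r .
\]
Let $x$ be uniform in $K$ and let $y$ be independent with density $\theta$. {\it If $r_t\to0$ and the sets $G_t\subset K$ satisfy $\vol(K\setminus G_t)\to0$, then for $r=r_t$ the point $\tilde x$ is defined and lies in $G_t$ with probability tending to one.}

Indeed, put $d=\dim{\cal W}$. Given $x$, the point $\tilde x$ has density at most $C(x)r^{-d}$ on ${\cal W}$. Let $Y_R$ be the set of $x$ such that $R^{-1}\le\pi_{\cal W}(x)\le R$ and, for all $r\le1/R$, the preceding bounds hold with $C(x)\le R$ and the part of ${\cal W}$ within distance $r$ of $x$ has volume at most $Rr^d$. These sets exhaust $K$ up to a null set, so it suffices to consider $x\in Y_R$.

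Apply the Lebesgue density theorem in each disc, and then dominated convergence. Outside an event of probability $o(1)$, the point $\tilde x$ lies in $Y_R$ and in the atom of $x$. On the event that both $x$ and $\tilde x$ lie in $Y_R$ and in a given atom, integration over $x$ bounds the density of $\tilde x$ with respect to the conditional measure by $R^{d+4}$, provided $r\le R^{-2}$. Integrating over the atoms, we find that the probability of $x\in Y_R$ and $\tilde x\notin G_t$ is at most
\[
R^{k+4}\,\frac{\vol(K\setminus G_t)}{\vol K}+o(1),
\]
which tends to zero.

\sect{References}

\begin{enumerate}
\renewcommand{\labelenumi}{[\theenumi]}
\item K. Kowalski, A hypothesis concerning ``quantal'' Hilbert space criterion of chaos in nonlinear dynamical systems, arXiv:chao-dyn/9801022.
\item A. Peres and D. Terno, Phys. Rev. E 53 (1996) 284.
\item T. Prosen, Phys. Rev. E 83 (2011) 031124.
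\item E. Bianchi, L. Hackl and N. Yokomizo, J. High Energy Phys. 03 (2018) 025.
\item B. Carswell, B.D. MacCluer and A. Schuster, Acta Sci. Math. (Szeged) 69 (2003) 871.
\item B.O. Koopman, Proc. Natl. Acad. Sci. USA 17 (1931) 315.
\item F. L\'eger, Math. Models Methods Appl. Sci. 28 (2018) 829.
\item Y. Yomdin, Israel J. Math. 57 (1987) 285.
\item D. Burguet, Commun. Math. Phys. 375 (2020) 1201; arXiv:1812.04308.
\item Y. Coud\`ene, Ergodic Theory Dynam. Systems 27 (2007) 109.
\item Yu.A. Brudnyi and M.I. Ganzburg, Math. USSR Izv. 7 (1973) 345.
\item Ya.B. Pesin, Math. USSR Izv. 10 (1976) 1261.
\item L. Barreira and Ya. Pesin, Nonuniform Hyperbolicity (Cambridge University Press, Cambridge, 2007), chapters 7 and 8.
\end{enumerate}

\end{document}
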